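\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ps}{\operatorname{ps}}
\newcommand{\tvps}{\operatorname{tvps}}
\newcommand{\cp}{\operatorname{cp}}

\title{On the product irregularity strength of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The product irregularity strength $\ps(G)$, introduced by Anholcer, is the least $s$ such that the edges of $G$ can be labeled from $\{1,\dots,s\}$ with the products of the labels at different vertices all different. Counting the available products gives a lower bound $\lambda=\lambda(G)$. We prove that $\ps(G)\le\lambda(\log\log\lambda)^{O(1)}$ for every graph with no isolated vertex or edge and with $\lambda$ large, and that a power of $\log\log\lambda$ is sometimes needed. For fixed $d$, every $d$-regular graph on $n$ vertices therefore has $\ps(G)=n^{1/d}(\log n)^{\beta_d+o(1)}$ with an explicit $\beta_d\in(0,1)$. The same holds for total labelings with $d+1$ in place of $d$, which determines the logarithmic factor in a problem of Anholcer, Emadi and Mojdeh.
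\end{abstract}

\section{Introduction}

Given a graph $G$ and a labeling $w:E(G)\to[s]$, the \emph{product} of a vertex $v$ is $\prod_{e\ni v}w(e)$. The labeling is \emph{product-irregular} if no two vertices have the same product. Call $G$ \emph{nice} if it has no isolated vertex and no isolated edge. Anholcer \cite{An} initiated the study of the \emph{product irregularity strength} $\ps(G)$ of a nice graph, the least $s$ for which such a labeling exists. It is the multiplicative analogue of the irregularity strength of Chartrand et al.\ \cite{CJL}. For sums, Faudree and Lehel \cite{FL} conjectured that the obvious counting bound is essentially tight for regular graphs; see \cite{PW} for an asymptotic solution and \cite{FLproof} for a recently announced proof.

Much less is known for products. Darda and Hujdurovi\'c \cite{DH} proved that $\ps(G)\le n-1$ for graphs on $n\ge4$ vertices, and exact values are known for some special families \cite{An2,Ba,DH}. If $d$ is fixed and $G$ is $d$-regular, then $\ps(G)$ has order at least $n^{1/d}$. If only prime labels are used, it is enough for the vertices to see different multisets of labels, and a theorem of Aigner, Triesch and Tuza \cite{ATT} then gives $\ps(G)=O_d(n^{1/d}\log n)$. Anholcer's bounds for cycles \cite{An} are likewise of orders $\sqrt n$ and $\sqrt n\log n$.

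Anholcer, Emadi and Mojdeh \cite{AEM} met the same gap for the \emph{total vertex product irregularity strength} $\tvps(G)$, where each vertex also receives a label that enters its own product. For regular graphs, they asked whether the lower bound can always be raised by a factor such as $\log\log n$, and conjectured that a logarithmic factor is always enough. We summarize the question as follows.

\begin{problem}[{cf.\ \cite{AEM}, Section 6}]\label{prob}
For a $d$-regular graph $G$ on $n$ vertices, by what factor do $\ps(G)$ and $\tvps(G)$ exceed $n^{1/d}$ and $n^{1/(d+1)}$, respectively?
\end{problem}

As observed in \cite{DH}, there is a connection with the multiplication table problem of Erd\H os. Let $\mathcal A_d(x)$ be the set of products of $d$ positive integers that are each at most $x$, and let $A_d(x)=|\mathcal A_d(x)|$. Write $n_{\le d}$ for the number of vertices of $G$ of degree at most $d$. If the labels lie in $[s]$, then the products of these vertices lie in $\mathcal A_d(s)$. Hence $\ps(G)\ge\lambda(G)$, where
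\[
\lambda(G)=\min\{s\in\mathbb N: n_{\le d}\le A_d(s)\text{ for all }d\ge1\}.
\]
Put $h_1=1$ and
\[
h_d=\frac{d\log d}{d-1}\quad(d\ge2),\qquad \beta_d=1-\frac{1+\log h_d}{h_d}\quad(d\ge1).
\]
The sequence $h_d$ is increasing, $\beta_1=0$, and $0<\beta_d<1$ for $d\ge2$. Ford \cite{Fo} for $d=2$ and Koukoulopoulos \cite{Ko} for $d\ge3$ proved that $A_d(x)\asymp_d x^d(\log x)^{-d\beta_d}(\log\log x)^{-3/2}$. Thus for a $d$-regular graph on $n$ vertices with $d\ge2$ fixed,
\begin{equation}\label{eq:lambda}
\lambda(G)\asymp_d n^{1/d}(\log n)^{\beta_d}(\log\log n)^{3/(2d)}.
\end{equation}

In this paper, we show that the counting bound is nearly attained by every graph, with no assumption on the degrees. We label the edges at random, using distributions for which products are spread almost as widely as the multiplication table allows.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every nice graph $G$ with $\lambda=\lambda(G)$ satisfies
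\[
\lambda\le\ps(G)\le C\lambda\,\big(\log\log(\lambda+15)\big)^{12}.
\]
\end{theorem}

Our proof allows one loop at each vertex, where a loop counts once towards both the degree and the product. Since $\tvps(G)$ is the product irregularity strength of $G$ with a loop added at every vertex, \eqref{eq:lambda} gives the following answer to Problem \ref{prob}.

\begin{corollary}\label{cor}
For fixed $d\ge2$, every $d$-regular graph $G$ on $n$ vertices satisfies
\[
\ps(G)=n^{1/d}(\log n)^{\beta_d}(\log\log n)^{O(1)},\qquad
\tvps(G)=n^{1/(d+1)}(\log n)^{\beta_{d+1}}(\log\log n)^{O(1)}.
\]
\end{corollary}

Here $\beta_2\approx0.043$, $\beta_3\approx0.090$ and $\beta_4\approx0.127$. So for fixed $d$, a factor $\log\log n$ is too little and a factor $\log n$ is more than is needed. The latter statement is not uniform in $d$. When $d=\lceil\log n\rceil$, the quantity $n^{1/d}$ is bounded, while Lemma \ref{lem:table}(b) shows that both parameters are $\omega(\log n)$.

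The ratio $\ps(G)/\lambda(G)$ depends on the structure of $G$, even among regular graphs of the same degree.

\begin{theorem}\label{thm:tight}
If $G$ is a cycle, or a disjoint union of copies of $K_{d,d}$ with $d\ge2$ fixed, then $\ps(G)=(1+o(1))\lambda(G)$ as the number of vertices tends to infinity. In particular,
\[
\ps(C_n)\asymp n^{1/2}(\log n)^{\beta_2}(\log\log n)^{3/4}.
\]
\end{theorem}

\begin{theorem}\label{thm:loss}
For every even $d\ge14$, there are $d$-regular graphs $G$ on arbitrarily many vertices $n$ with $\ps(G)\ge\lambda(G)(\log\log n)^{1/8-3/(2d)-o(1)}$.
\end{theorem}

Thus Theorem \ref{thm:main} is best possible apart from the value of the exponent $12$. We have not optimized this exponent, and we do not determine its best value.

Section \ref{sec:packing} contains the short proof of Theorem \ref{thm:tight}. We prove Theorem \ref{thm:main} in Section \ref{sec:random}, which does not depend on Section \ref{sec:packing}, and Theorem \ref{thm:loss} in Section \ref{sec:loss}. Logarithms are natural, $p$ denotes a prime, and $\pi(x)$ is the number of primes up to $x$.

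\section{The packing argument}\label{sec:packing}

In this section, we prove Theorem \ref{thm:tight}. We fix one factorization of each entry of the multiplication table and pack $G$ into the resulting graph or hypergraph. A few extra primes provide the room that we need. Indeed, multiplying the elements of $\mathcal A_{d-1}(\lambda)$ by the primes in $(\lambda,s]$ gives distinct integers outside $\mathcal A_d(\lambda)$, so
\begin{equation}\label{eq:growth}
A_d(s)\ge A_d(\lambda)+(\pi(s)-\pi(\lambda))A_{d-1}(\lambda)\qquad(s\ge\lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Let $G$ have $n$ vertices and let $\lambda=\lambda(G)$.

\medskip\noindent\textbf{Case 1:} $G=C_n$.

Let $s$ be the third prime after $\lambda$, and let $p,p',p''$ be the next three primes. All four are $(1+o(1))\lambda$, and \eqref{eq:growth} gives $A_2(s)\ge n+3\lambda\ge n+2s$. For each nonsquare $N\in\mathcal A_2(s)$, choose a factorization $N=ab$ with $a<b\le s$ and join $a$ to $b$. This defines a graph on $[s]$ with at least $n+s$ edges. Delete one edge from each nontrivial component in which all degrees are even. At least $n$ edges remain, and by Euler's theorem they decompose into open trails $T_1,T_2,\dots$ whose ends are all distinct.

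List the vertices along $p,T_1,p,T_2,\dots$ as $a_1,a_2,\dots$. The products $a_ia_{i+1}$ are distinct. Hence labeling the edges of $C_n$ in cyclic order by $a_1,\dots,a_{n-2},p',p''$ is product-irregular.

\medskip\noindent\textbf{Case 2:} $G$ is a disjoint union of copies of $K_{d,d}$.

Fix $\epsilon>0$ and let $s=\lfloor(1+\epsilon)\lambda\rfloor$. Since $A_{d-1}(\lambda)\ge\binom{\pi(\lambda)}{d-1}$, we have $A_d(s)\ge n+s^{d-o(1)}$ by \eqref{eq:growth}. Choose one ordered factorization in $[s]^d$ of each element of $\mathcal A_d(s)$. By a theorem of Erd\H os \cite{Er}, there is $c=c(d)>0$ such that, for large $s$, every subset of $[s]^d$ of size at least $s^{d-c}$ contains a box $S_1\times\dots\times S_d$ with all $|S_i|=d$.

We label the components of $G$ one at a time. At each step at most $n$ of the chosen tuples have been used, so the unused ones contain such a box. Color the edges of the next component properly with $d$ colors, and label the edges of color $i$ bijectively by $S_i$. Two vertices share at most one edge, so the $2d$ vertices receive distinct unused tuples. Therefore $\ps(G)\le s$.
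\end{proof}

\section{Nearly optimal labelings via the local lemma}\label{sec:random}

In this section, we prove Theorem \ref{thm:main} in the following form. Graphs may have one loop at each vertex. An isolated edge always means a component with two vertices and one edge.

\begin{theorem}\label{thm:tech}
Let $s$ be a sufficiently large integer, $L=\log\log s$ and $x=s/L^{12}$. If a nice graph $G$ satisfies $n_{\le d}\le A_d(x)$ for all $d\ge1$, then $\ps(G)\le s$.
\end{theorem}

Theorem \ref{thm:main} follows by taking $s=\lfloor C\lambda(\log\log(\lambda+15))^{12}\rfloor$ with $C$ large, since then $x\ge\lambda$. For the rest of the section, $C$ denotes an absolute constant that may change from line to line, and all asymptotic notation is uniform in $G$ and $d$.

We use a form of the Lov\'asz local lemma \cite{EL} in which only some of the variables of each event are charged. Its proof is the counting argument of Rosenfeld \cite{Ro} and of Wanless and Wood \cite{WW}.

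\begin{lemma}\label{lem:lll}
Let $(w(e))_{e\in E}$ be finitely many independent random variables with finite ranges. Consider a finite family of events, where each event $B$ is determined by the variables indexed by a nonempty set $S(B)$. For each $e\in S(B)$, let $S(B,e)$ be a subset of $S(B)$ containing $e$. Suppose that $B$ has probability at most $\theta(B,e)$ conditional on any values of the variables outside $S(B,e)$. If there are numbers $z_e\in[0,1)$ such that
\[
\sum_{B:\,e\in S(B)}\theta(B,e)\prod_{f\in S(B,e)}(1-z_f)^{-1}\le z_e\qquad\text{for all }e\in E,
\]
then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}
For $F\subseteq E$, let $g(F)$ be the probability that no event $B$ with $S(B)\subseteq F$ occurs, so that $g(\emptyset)=1$. It suffices to show, by induction on $|F|$, that $g(F)\ge(1-z_e)g(F\setminus\{e\})$ for $e\in F$. The union bound gives
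\[
g(F\setminus\{e\})-g(F)\le\sum_{B:\,e\in S(B)\subseteq F}\theta(B,e)\,g(F\setminus S(B,e)).
\]
By induction, $g(F\setminus S(B,e))\le g(F\setminus\{e\})\prod_{f\in S(B,e)}(1-z_f)^{-1}$. So the right side is at most $z_e\,g(F\setminus\{e\})$.
\end{proof}

For a random positive integer $X$, let $\cp(X)=\sum_N\PP[X=N]^2$ be its collision probability. If $X$ and $Y$ are independent and $a,b$ are positive integers, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\PP[aX=bY]\le\sqrt{\cp(X)\cp(Y)}.
\end{equation}
The arithmetic input consists of the next two lemmas, both of which must hold uniformly in $d$. Let $D=\lfloor(\log s)^{1/3}\rfloor$.

\begin{lemma}\label{lem:labels}
For large $s$, there are integers $k(1)\ge k(2)\ge\dots\ge0$, with $k(d)=0$ for $d>D$, and probability distributions $\mu_0,\dots,\mu_{k(1)}$ on the integers in $(s/4,s/2]$ with the following properties.
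\begin{enumerate}
\item[(a)] Each integer in the support of $\mu_k$ is the product of one prime greater than $\sqrt s$ and exactly $k$ primes at most $\sqrt s$, counted with multiplicity.
\item[(b)] $\mu_k(a)\le L^2(\log s)/s$ for all $k$ and $a$.
\item[(c)] For every $d\ge1$, the product $X$ of $d$ independent samples from $\mu_{k(d)}$ satisfies
\[
\cp(X)\le\big(2dL^9(\log s)^{\beta_d}/s\big)^d.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:table}
The following hold for all sufficiently large $x$.
\begin{enumerate}
\item[(a)] If $1\le d\le x^{2/3}$, then $A_d(x)\le\Big(\dfrac{Cx(\log\log x)^2}{d(\log x)^{\beta_d}}\Big)^d$.
\item[(b)] If $d>x^{2/3}$, then $A_d(x)\le d^{2\sqrt x}\big(e+ed/\pi(x)\big)^{\pi(x)}$ and $A_d(x)\le\big(6+6\pi(x)/d\big)^d$.
\end{enumerate}
\end{lemma}

We first deduce Theorem \ref{thm:tech} from these two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:tech}]
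Let $q=\lfloor s/(L^{10}\log s)\rfloor$, and note that $\pi(x)=o(q)$ and $q>x^{2/3}$. The \emph{type} $t(e)$ of an edge is the smallest degree of an end of $e$. Call $e$ \emph{heavy} if $t(e)>2q$, and \emph{light} otherwise. Fix a set of $q$ primes in $(s/2,s]$. Independently, label each heavy edge by a uniformly random prime from this set, and each light edge $e$ by a sample from $\mu_{k(t(e))}$.

Let $d^+(v)$ and $d^-(v)$ be the numbers of heavy and light edges at $v$, and let $\kappa(v)$ be the sum of $k(t(e))$ over the light edges at $v$. By Lemma \ref{lem:labels}(a), these three numbers count the prime factors of the product of $v$ in $(s/2,s]$, $(\sqrt s,s/2]$ and $[2,\sqrt s]$, respectively. Partition the vertices into \emph{classes} according to the triple $(d^+,d^-,\kappa)$. Two vertices with equal products lie in the same class, have the same product of heavy labels, and have the same product of light labels. The theorem therefore follows from the two claims below.

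A vertex of degree at most $2q$ has only light edges. A vertex of larger degree that has a light edge is adjacent to a vertex of degree at most $2q$, so
\begin{equation}\label{eq:mixed}
\#\{v:\deg v>2q,\ d^-(v)>0\}\le2qA_{2q}(x).
\end{equation}

\begin{claim}
With positive probability, any two vertices in the same class with $d^+\ge q$ have different products of heavy labels.
\end{claim}

\begin{proof}
For $j\ge q$, let $U_j=\{v:d^+(v)=j\}$. By \eqref{eq:mixed},
\[
|U_j|\le A_j(x)+2qA_{2q}(x)\le\nu_j:=3jA_{2j}(x).
\]
For distinct $u,v\in U_j$, let $B$ be the event that their products of heavy labels agree. Let $S(B)$ consist of the heavy edges incident with exactly one of $u,v$, and take $S(B,e)=S(B)$.

By the log-convexity of $\Gamma$ and Stirling's formula, the product of $t$ heavy labels takes any given value with probability at most
\[
\frac{t!}{q^t\,\Gamma(t/q+1)^q}\le e\sqrt t\,\Big(\frac q{6t}\Big)^{q/2}.
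\]
Either $j-1$ or $j$ edges of $S(B)$ meet $u$. Hence $\PP[B]\le\theta_j:=e\sqrt j\,\rho^{-q/2}$, where $\rho=5j/q\ge5$. On the other hand, $\log(2j)=O(\log s\log\rho)$, so Lemma \ref{lem:table}(b) gives
\[
\log\nu_j\le O(\sqrt s\log s\log\rho)+\pi(x)\log\frac{e\rho q}{\pi(x)}=o(q\log\rho).
\]
It follows that $e^4j^2\nu_j^2\theta_j\le1$ for all $j\ge q$.

Set $\epsilon_v=1/(j^2\nu_j)$ for $v\in U_j$ with $j\ge q$, and $\epsilon_v=0$ for all other vertices. Then $\sum_v\epsilon_v\le1/2$. Let $z_f$ be the sum of $\epsilon_v$ over the ends $v$ of $f$, so $z_f\le1/2$. The sum of $z_f$ over the heavy edges at $u\in U_j$ is at most $j\epsilon_u+\sum_v\epsilon_v\le1$. Thus $\prod_{f\in S(B)}(1-z_f)^{-1}\le e^4$ for each $B$. In the sum in Lemma \ref{lem:lll} for a given edge, the events involving an end $u\in U_j$ of that edge contribute at most $e^4\nu_j\theta_j\le\epsilon_u$. So the lemma applies.
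\end{proof}

\begin{claim}
With positive probability, any two vertices in the same class with $d^+<q$ have different products of light labels.
\end{claim}

\begin{proof}
In such a class, with common degree $d$, either $d\le2q$ and $d^-=d$, or $d>2q$ and $d^->q$. For distinct $u,v$ in the class, let $B_{uv}$ be the event that their products of light labels agree. Let $S(B_{uv})$ consist of the light edges incident with exactly one of them. This set is nonempty because $G$ is nice.

We apply Lemma \ref{lem:lll} with every $z_e=1/2$. Fix a light edge $e$ and an end $u$ of $e$ lying in a class $\mathcal C$ with $d^+<q$ and degree $d$. It suffices to show that the events $B_{uv}$, with $v\in\mathcal C$ not an end of $e$, contribute $o(1)$ to the sum in the lemma.

If $v$ is joined to $u$ by a light edge, then $d\le2q$, so there are at most $2q$ such vertices $v$. For these we take $S(B_{uv},e)=\{e\}$. By Lemma \ref{lem:labels}(b), they contribute at most $4qL^2(\log s)/s=o(1)$.

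For the remaining $v$, we will specify an integer $j$ with $1\le j\le d^-$. We let $S(B_{uv},e)$ consist of $j$ light edges at $u$, including $e$, and $j$ light edges at $v$. By \eqref{eq:cs}, these events contribute at most $4^j|\mathcal C|\,\xi$, where $\xi$ is the largest collision probability of a product of $j$ light labels at a vertex of $\mathcal C$. Every edge $f$ at a vertex of $\mathcal C$ has $t(f)\le d$, so $\kappa\ge d^-k(d)$. If equality holds, then all light labels at these vertices have distribution $\mu_{k(d)}$.

\medskip\noindent\textbf{Case 1:} $\kappa=d^-k(d)$ and $d\le2q$.

Take $j=d$. We have $|\mathcal C|\le A_d(x)$, and $\xi$ is bounded by Lemma \ref{lem:labels}(c). If $d\le x^{2/3}$, then Lemma \ref{lem:table}(a) gives
\[
4^d|\mathcal C|\,\xi\le\Big(\frac{Cs}{dL^{10}(\log s)^{\beta_d}}\cdot\frac{8dL^9(\log s)^{\beta_d}}s\Big)^d=\Big(\frac{8C}L\Big)^d=o(1).
\]
If $d>x^{2/3}$, then Lemma \ref{lem:table}(b) gives
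\[
4^d|\mathcal C|\,\xi\le\Big(\frac{48(d+\pi(x))L^9\log s}s\Big)^d\le\Big(\frac{144}L\Big)^d=o(1).
\]

\noindent\textbf{Case 2:} $\kappa=d^-k(d)$ and $d>2q$.

Take $j=q$. Since $k(d)=k(q)=0$, Lemma \ref{lem:labels}(c) gives $\xi\le(2/L)^q$. By \eqref{eq:mixed} and Lemma \ref{lem:table}(b), $|\mathcal C|\le2q\cdot12^{2q}$. Hence $4^q|\mathcal C|\,\xi=o(1)$.

\medskip\noindent\textbf{Case 3:} $\kappa>d^-k(d)$.

Take $j=\min(d,D+1)$, which is at most $d^-$. Each vertex of $\mathcal C$ meets an edge $f$ with $k(t(f))>k(d)$, and this forces $t(f)\le j-1$. So each vertex of $\mathcal C$ has a neighbor of degree at most $j-1$, and
\[
|\mathcal C|\le(j-1)A_{j-1}(x)\le Ds^{j-1}.
\]
Let $\tau_j(N)$ be the number of ordered factorizations of $N$ into $j$ factors. We have $\tau_j(N)^2\le\tau_{j^2}(N)$ and $\sum_{N\le X}\tau_m(N)\le X(1+\log X)^{m-1}$. Lemma \ref{lem:labels}(b) now gives
\[
\xi\le\Big(\frac{L^2\log s}s\Big)^{2j}\sum_{N\le s^j}\tau_j(N)^2\le s^{-j}(L^2\log s)^{2j}(1+j\log s)^{j^2}=s^{-j+o(1)},
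\]
as $j^2L=o(\log s)$. Hence $4^j|\mathcal C|\,\xi\le s^{-1+o(1)}$.
\end{proof}

The heavy and light labels are independent, so both conclusions hold together with positive probability.
\end{proof}

The next two subsections supply the proofs of Lemmas \ref{lem:labels} and \ref{lem:table}.

\subsection{The distribution of the labels}

In this subsection, we prove Lemma \ref{lem:labels}. We use labels whose prime factors do not accumulate too early on the $\log\log$ scale, an idea due to Ford \cite{Fo}. For $d=2$, estimates of the type in part (c) were obtained by Ford \cite{Fo2} and by de la Bret\`eche, Munsch and Tenenbaum \cite{BMT}. For larger $d$, we follow Koukoulopoulos \cite{Ko} in selecting large primes for which the conditions on a factorization form a triangular system. We impose Ford's restriction on each factor separately and select the primes by a spanning forest. This makes a second moment calculation work uniformly in $d$.

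\begin{proof}[Proof of Lemma \ref{lem:labels}]
Let $M=L-4\log L$ and $k(d)=\max(0,\lfloor M/h_d\rfloor-2)$. This is nonincreasing and at most $L$. If $k(d)\ge1$, then $\log d\le h_d\le M/3$, so $d\le D$.

Fix $0\le k\le k(1)$ and put $h=M/(k+2)\ge1$. For $i\in[k]$, let
\[
\mathcal P_i=\{p:\ (i+1)h<\log\log p-2\log L\le(i+2)h\},\qquad H_i=\sum_{p\in\mathcal P_i}\frac1p.
\]
All these primes satisfy $L^2\le\log p\le(\log s)/L^2$. By Mertens' theorem, $H_i=h+O(L^{-2})$. In particular $H_i\ge1/2$, and a product of $k$ of these numbers is at least $h^k/2$.

Call a sequence $(i_1,\dots,i_k)\in[k]^k$ \emph{admissible} if its $r$th smallest term is at least $r$ for every $r$. Under $i\mapsto k+1-i$, these sequences become the parking functions of length $k$, so there are $(k+1)^{k-1}$ of them \cite{KW}. We sample from $\mu_k$ as follows. Choose a uniformly random admissible sequence. Independently for each $r\in[k]$, choose $p_r\in\mathcal P_{i_r}$, where $p$ is chosen with probability $1/(pH_{i_r})$. Let $m=p_1\cdots p_k\le s^{1/L}$, with $m=1$ if $k=0$. Finally, choose a uniformly random prime $P\in(s/(4m),s/(2m)]$ and output $mP$. Property (a) is immediate.

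The output determines $m$ and $P$. A given $m$ arises from at most $k!$ sequences $(p_1,\dots,p_k)$, and there are at least $s/(Cm\log s)$ choices for $P$. Therefore
\begin{equation}\label{eq:atom}
\mu_k(a)\le\frac{C\log s}s\cdot\frac{k!}{(k+1)^{k-1}h^k}\le\frac{CL^{3/2}\log s}s\,(eh)^{-k},
\end{equation}
which gives (b).

From now on let $k=k(d)$. Then $k\ge M/h_d-3$, and $h\ge h_d$ if $k\ge1$. If $h_d\le L$, it follows that
\[
(eh)^{-k}\le(eh_d)^{3-M/h_d}\le(eL)^3e^{-(1-\beta_d)M}\le e^3L^7(\log s)^{\beta_d-1}.
\]
If $h_d>L$, then $k=0$ and $(1-\beta_d)L\le1+\log L$, so the same final bound holds. By \eqref{eq:atom},
\begin{equation}\label{eq:alpha}
\max_a\mu_k(a)\le\alpha:=L^9(\log s)^{\beta_d}/s.
\end{equation}

Let $m_1P_1,\dots,m_dP_d$ be independent samples from $\mu_k$, with product $X$. A \emph{slot} is a pair $\sigma=(v,r)\in[d]\times[k]$. Its \emph{owner} is $o(\sigma)=v$, its prime $p_\sigma$ is the $r$th prime chosen for $m_v$, and its \emph{level} $i(\sigma)$ is the index with $p_\sigma\in\mathcal P_{i(\sigma)}$. Call a map $\phi$ from the slots to $[d]$ \emph{balanced} if
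\begin{equation}\label{eq:balanced}
\frac12<\frac1{m_v}\prod_{\sigma:\,\phi(\sigma)=v}p_\sigma<2\qquad\text{for all }v\in[d],
\end{equation}
and let $R$ be the number of balanced maps.

Consider any $d$-tuple from the support of $\mu_k$ with product $X$. By (a), we can reorder it so that its $v$th entry is $P_v\prod_{\phi(\sigma)=v}p_\sigma$ for some map $\phi$. All labels lie in $(s/4,s/2]$, so $\phi$ is balanced. Hence there are at most $d!R$ such tuples, and \eqref{eq:alpha} gives $\cp(X)\le\alpha^dd!\,\EE[R]$. To prove (c), it remains to show that $\EE[R]\le2^d$. This is clear if $k=0$, so assume that $k\ge1$. Condition on the levels of all slots, after which the primes $p_\sigma$ are independent.

Given $\phi$, regard each slot $\sigma$ with $\phi(\sigma)\ne o(\sigma)$ as an edge joining $o(\sigma)$ to $\phi(\sigma)$ in a multigraph on $[d]$. Scan these edges in a fixed order of nonincreasing level, keeping each one that does not close a cycle. Let $F(\phi)$ be the resulting forest, recorded as a set of slots together with their images. We root each of its trees at the smallest vertex.

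\begin{claim}\label{cl:count}
For each forest $F$, at most $\prod_{\sigma\in F}e^{hi(\sigma)}$ maps $\phi$ have $F(\phi)=F$.
\end{claim}

\begin{proof}
Let $F_i$ consist of the edges of $F$ of level at least $i$, and let $c_v(i)$ be the number of vertices in the component of $v$ in $F_i$. If $F(\phi)=F$, then for every slot $\sigma$, the vertices $\phi(\sigma)$ and $o(\sigma)$ lie in the same component of $F_{i(\sigma)}$. Since $c_v(i)$ is nonincreasing in $i$ and the levels of each owner are admissible, the number of such maps is at most
\[
\prod_\sigma c_{o(\sigma)}(i(\sigma))\le\prod_{v=1}^d\prod_{i=1}^kc_v(i).
\]
For $1\le c\le d$, we have $\log c=h_c(1-1/c)\le h(1-1/c)$. Also, $\sum_v1/c_v(i)$ is the number of components of $F_i$, which is $d-|F_i|$. So the logarithm of the last product is at most $h\sum_i|F_i|=h\sum_{\sigma\in F}i(\sigma)$.
\end{proof}

\begin{claim}\label{cl:prob}
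A map $\phi$ with $F(\phi)=F$ is balanced with probability at most $\prod_{\sigma\in F}\dfrac{Ce^{-hi(\sigma)}}{dL^2}$.
\end{claim}

\begin{proof}
Reveal the primes of the slots outside $F$. Then go through the nonroot vertices, children before parents, and at $v$ reveal the prime of the slot $\sigma$ joining $v$ to its parent. The ratio in \eqref{eq:balanced} for $v$ is $p_\sigma^{\pm1}$ times a quantity that has already been revealed. Thus $p_\sigma$ must lie in a prescribed interval $(y,4y)$. Suppose that this interval meets $\mathcal P_{i(\sigma)}$, and let $p$ be the least prime in the intersection. By Chebyshev's bound, the conditional probability that $p_\sigma$ lies in the interval is at most
\[
\frac{2\pi(4p)}p\le\frac C{\log p}\le CL^{-2}e^{-(i(\sigma)+1)h}.
\]
The claim follows because $h\ge h_d\ge\log d$.
\end{proof}

A forest is determined by giving, for each nonroot vertex, its parent and the slot joining the two. There are at most $d$ choices for the parent and then at most $2k$ for the slot. Claims \ref{cl:count} and \ref{cl:prob} therefore give
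\[
\EE[R]\le\sum_F\Big(\frac C{dL^2}\Big)^{|F|}\le\Big(1+\frac{2Ck}{L^2}\Big)^d\le2^d.\qedhere
\]
\end{proof}

\subsection{The size of the multiplication table}

In this subsection, we prove Lemma \ref{lem:table}. For small $d$, we follow the classical approach of Erd\H os and split the table according to the number of prime factors. We need the following mean value estimate \cite[Theorem 01]{HT}. If $f$ is a nonnegative multiplicative function with $\sum_{p\le y}f(p)\log p\le Ay$ for all $y\ge1$ and $\sum_p\sum_{\nu\ge2}f(p^\nu)p^{-\nu}\log p^\nu\le B$, then
\begin{equation}\label{eq:HT}
\sum_{N\le X}f(N)\le(A+B+1)\frac X{\log X}\sum_{N\le X}\frac{f(N)}N\qquad(X>1).
\end{equation}

Let $2\le d\le(\log x)^2$, and write $\ell=\log\log x$, $h=h_d$ and $u=d/h\ge1$. A direct calculation gives $u\log u-u+1=d\beta_d$. Let $\Omega^*(N)$ be the number of prime factors of $N$ greater than $2d$, counted with multiplicity.

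For $0<z\le d$, apply \eqref{eq:HT} to the function that equals $z^{\Omega^*(N)}$ if all prime factors of $N$ are at most $x$, and is zero otherwise. Since $z/p\le1/2$ for $p>2d$ and $\sum_{p>2d}p^{-2}\log p=O(1/d)$, we can take $A,B=O(1+z)$. The sum on the right of \eqref{eq:HT} is at most
\[
\prod_{p\le2d}(1-1/p)^{-1}\prod_{2d<p\le x}(1-z/p)^{-1}\le C^{1+z}\log(2d)(\log x)^z.
\]
Hence, for $X\ge x$,
\begin{equation}\label{eq:mean}
\sum_{\substack{N\le X\\p\mid N\Rightarrow p\le x}}z^{\Omega^*(N)}\le C^{1+z}\log(2d)\,X(\log x)^{z-1}.
\end{equation}

\begin{claim}\label{cl:tails}
For $2\le d\le(\log x)^2$ and every real $T$,
\begin{align*}
\#\{N\in\mathcal A_d(x):\Omega^*(N)>u\ell+T\}&\le u^{-T}\Big(\frac{Cx}{(\log x)^{\beta_d}}\Big)^d,\\
\#\{N\in\mathcal A_d(x):\Omega^*(N)\le u\ell+T\}&\le h^{T}\Big(\frac{Cx\log(2d)}{d(\log x)^{\beta_d}}\Big)^d.
\end{align*}
\end{claim}

\begin{proof}
For the first bound, take $z=u$ and $X=x^d$ in \eqref{eq:mean} and divide by $u^{u\ell+T}$.

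For the second, put $g(a)=h^{-\Omega^*(a)}\le1$. By \eqref{eq:mean},
\[
\sum_{a\le x}g(a)\le S:=Cx\log(2d)(\log x)^{1/h-1},
\]
and $S\ge d$. The number in question is at most $h^{u\ell+T}$ times the sum of $g(a_1)\cdots g(a_d)$ over all $a_1\le\dots\le a_d\le x$. This sum is the coefficient of $t^d$ in
\[
\prod_{a\le x}(1-g(a)t)^{-1}=\exp\Big(\sum_{r\ge1}\frac{t^r}r\sum_{a\le x}g(a)^r\Big),
\]
a series dominated coefficientwise by $(1-t)^{-S}$. So the sum is at most $(2S)^d/d!\le(2eS/d)^d$. Finally, $h^{u\ell}=(\log x)^{d(\log h)/h}$ and $(\log h)/h+1/h-1=-\beta_d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:table}]
Part (a) is trivial for $d=1$. We divide the other values of $d$ into three ranges.

\medskip\noindent\textbf{Case 1:} $2\le d\le(\log x)^2$.

Add the two bounds in Claim \ref{cl:tails} with $T=d$. Since $u^{-d}=(h/d)^d$ and both $h$ and $\log(2d)$ are $O(\ell)$, we obtain (a).

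\medskip\noindent\textbf{Case 2:} $(\log x)^2<d\le x^{2/3}$.

Let $y=\sqrt{d\log x}$ and $z=y^2/x$. For $p\le x$, define
\[
f(p)=\max\big\{\min(p^{-1/4},y/p),\ z(x/p)^{1/4}\big\},
\]
and extend $f$ completely multiplicatively. As $zx^{1/4}\le1$, we have $1/p\le f(p)\le p^{-1/4}$.

We check that $f(a)\ge z$ for every positive integer $a\le x$. This is clear for $a=1$. Call $p$ \emph{big} if $y/p<p^{-1/4}$. If $a$ has at least two big prime factors, counted with multiplicity, then $f(a)\ge y^2/a\ge z$. Otherwise we can write $a=pm$ where $m$ has no big prime factor, and then $f(a)\ge z(x/p)^{1/4}m^{-1/4}\ge z$.

It follows that $f(N)\ge z^d$ for all $N\in\mathcal A_d(x)$. Moreover,
\[
\sum_{p\le x}f(p)\le C\Big(y\log\log x+\frac{zx}{\log x}\Big)\le2Cd.
\]
Therefore
\[
A_d(x)\le z^{-d}\prod_{p\le x}(1-f(p))^{-1}\le\Big(\frac{Cx}{d\log x}\Big)^d,
\]
which implies (a).

\medskip\noindent\textbf{Case 3:} $d>x^{2/3}$.

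In an element of $\mathcal A_d(x)$, the exponents of the primes in $(\sqrt x,x]$ have sum at most $d$. The exponent of each smaller prime takes at most $1+d\log_2x\le d^2$ values. Thus
\[
A_d(x)\le d^{2\sqrt x}\binom{d+\pi(x)}d.
\]
Both bounds in (b) follow from $\binom{a+b}a\le(e+eb/a)^a$, using $d^{2\sqrt x}\le2^d$ for the second.
\end{proof}

\section{Graphs that miss the counting bound}\label{sec:loss}

In this section, we prove Theorem \ref{thm:loss}. The construction forces the labels at certain vertices to come in pairs with almost the same number of prime factors, and few entries of the multiplication table arise in this way. Implied constants in this section may depend on $d$.

We use the following theorem of Hal\'asz \cite{Ha}; see also \cite[Theorem 08]{HT}. Let $\mathcal Q$ be a set of primes and let $E=\sum_{p\in\mathcal Q,\,p\le s}1/p$. For $0\le r\le3E/2$, the number of integers up to $s$ with exactly $r$ prime factors from $\mathcal Q$, counted with multiplicity, is $O(se^{-E}E^r/r!)$.

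\begin{proof}[Proof of Theorem \ref{thm:loss}]
Take $d/2$ disjoint copies of $K_{d,d}$ and delete one edge from each. Join both ends of every deleted edge to a new vertex, the \emph{center}. The result is a $d$-regular graph on $d^2+1$ vertices. Let $G$ be a disjoint union of copies of this graph, with $n$ vertices in total. Fix a product-irregular labeling with labels in $[s]$, where $s=\ps(G)\ge n^{1/d}$.

Let $L=\log\log s$, and keep the notation $h$, $u$ and $\Omega^*$ of Claim \ref{cl:tails}. For $d\ge14$ we have $u\ge h>2$. Define $T=O(\log L)$ by $h^T=L^{d/8}$, and put $Z=s^d(\log s)^{-d\beta_d}$. Call $N$ \emph{typical} if $|\Omega^*(N)-uL|\le T$. By Claim \ref{cl:tails} with $x=s$, only $O(ZL^{-d/8})$ elements of $\mathcal A_d(s)$ are not typical. This also bounds the number of components that contain a vertex whose product is not typical.

Consider any other component. Let $a_1,\dots,a_d$ be the labels at its center, where $a_{2i-1}$ and $a_{2i}$ are on the two edges to the $i$th copy of $K_{d,d}$. Sum $\Omega^*$ over the products of the $d$ vertices on one side of this copy, and subtract the corresponding sum for the other side. The edges inside the copy cancel, leaving $\pm(\Omega^*(a_{2i-1})-\Omega^*(a_{2i}))$. Since all products in the component are typical,
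\begin{equation}\label{eq:pairs}
|\Omega^*(a_{2i-1})-\Omega^*(a_{2i})|\le2dT\quad(1\le i\le d/2),\qquad\sum_{i=1}^d\Omega^*(a_i)\le uL+T.
\end{equation}

To count such tuples, put $W_r=h^{-r}\#\{a\le s:\Omega^*(a)=r\}$ and $Y=s(\log s)^{1/h-1}$. By \eqref{eq:mean}, $\sum_rW_r=O(Y)$. We also have $W_r=O(Y/\sqrt L)$ for every $r$. To see this, let $\mathcal Q$ be the set of primes greater than $2d$, so that $E=L+O(1)$. For $r\le3E/2$, the bound follows from Hal\'asz's theorem and the estimate $(E/h)^r/r!=O(e^{E/h}/\sqrt E)$. For larger $r$, we have $W_r\le sh^{-3E/2}=O(s/\log s)$, which is smaller still.

Hence the number of tuples in $[s]^d$ satisfying \eqref{eq:pairs} is at most
\[
h^{uL+T}\Big(\sum_{|r-r'|\le2dT}W_rW_{r'}\Big)^{d/2}
=O\Big(h^{uL+T}Y^d\,(T/\sqrt L)^{d/2}\Big)
=O\big(ZL^{-d/8}(\log L)^{d/2}\big),
\]
where we used $h^{uL}Y^d=Z$. Different centers have different tuples, so altogether $n\le ZL^{-d/8+o(1)}$. As $\log s\ge(\log n)/d$, this gives
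\[
s\ge n^{1/d}(\log n)^{\beta_d}(\log\log n)^{1/8-o(1)}.
\]
Comparing with \eqref{eq:lambda} completes the proof.
\end{proof}

\end{document}
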